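# A short proof of the Dent–Tange filtration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dent and Tange used twisted bideterminants to construct an explicit good $\mathrm{GL}_r\times\mathrm{GL}_s$-filtration of the coordinate ring of $m$-tuples of $r\times s$ matrices, in arbitrary characteristic. We prove their theorem directly, by finding the leading monomials of the highest weight vectors. The proof uses no straightening law, skew Schur modules, Littlewood–Richardson rule or homological algebra.

## 1. The theorem

Let $k$ be an algebraically closed field and $G=\mathrm{GL}_r\times \mathrm{GL}_s$. Let $U=U_r\times U_s$ be the upper unitriangular subgroup. Let $R$ be the polynomial ring in the entries $x_{lij}$ of $m$ generic $r\times s$ matrices $X_l=(x_{lij})_{i,j}$. An element $(g_1,g_2)\in G$ acts by the substitution $X_l\mapsto g_1^{\mathsf T}X_lg_2$. Fix $\nu\in\mathbb Z_{\ge0}^m$, and let $R_\nu$ be the part of $R$ that has degree $\nu_l$ in $X_l$ for each $l$.

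We identify partitions with Young diagrams and compare tuples of integers lexicographically. A tableau is *semistandard* if it increases weakly along rows and strictly down columns. Throughout, $\mu$ has at most $r$ rows and $\lambda$ has at most $s$ rows. The letters $S$ and $T$ denote fillings $S:\mu\to\{1,\dots,r\}$ and $T:\lambda\to\{1,\dots,s\}$. We write $C_\mu$ for the group of column-preserving permutations of $\mu$, and we put $S_\mu(a)=\operatorname{row}a$.

**Schur modules.** Let $Y=(y_{ij})$ be a generic $r\times r$ matrix, with $g\in\mathrm{GL}_r$ acting by $Y\mapsto g^{\mathsf T}Y$. The Schur module $\nabla_r(\mu)$ is the span of the bideterminants
$$(S\,|\,S_\mu)=\prod_{K}\det\big(y_{S(a),\,\operatorname{row}b}\big)_{a,b\in K},$$
where $K$ runs over the columns of $\mu$. For $\omega=(\mu,\lambda)$ put $\nabla(\omega)=\nabla_r(\mu)\otimes\nabla_s(\lambda)$. Dominance of pairs means dominance in both components.

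**Triples.** A *triple* $\tau=(P,Q,\alpha)$ of *shape* $(\mu,\lambda)$ consists of a tableau $P$ on $\lambda$, a tableau $Q$ on $\mu$, and a bijection $\alpha:\mu\to\lambda$ with $P\alpha=Q$. Both tableaux have content $\nu$ and increase weakly along rows and down columns. We also require:

* **(T1)** The filling $a\mapsto (Q(a),\operatorname{row}\alpha a)$ of $\mu$ is semistandard.
* **(T2)** If $Q(a)=Q(b)$ and $\alpha b$ lies strictly below $\alpha a$ in the same column, then $\operatorname{row}b>\operatorname{row}a$ and $\operatorname{col}b\le\operatorname{col}a$.

In the language of [DT], $\alpha$ is an admissible representative of an $m$-tuple of special semistandard tableaux with shapes determined by $Q$ and weights determined by $P$. Two triples are *equivalent* if they have the same $P$, $Q$ and $\operatorname{row}\circ\,\alpha$, so that they represent the same tuple. As in [DT], choose one triple arbitrarily from each class.

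**Twisted bideterminants.** Given $\tau$, put
$$C=C_\mu,\qquad C'=\alpha^{-1}C_\lambda\alpha,\qquad H=\{h\in C\cap C':Qh=Q\}.$$
Embed $H$ diagonally in $C\times C'$, and define
$$(S\,|_\tau\,T)=\sum_{(\pi,\sigma)\in (C\times C')/H}\operatorname{sgn}(\pi\sigma)\prod_{a\in\mu}x_{Q(a),\,S(\pi a),\,T(\alpha\sigma a)}\ \in R_\nu. \tag{1}$$
Replacing $(\pi,\sigma)$ by $(\pi h,\sigma h)$ preserves the sign and permutes the factors, so the sum is well defined. It is the element written $(S\,|^m_\alpha\,T)$ in [DT].

**Theorem.** *Enumerate the chosen triples as $\tau_1,\dots,\tau_q$, with shapes $\omega_n=(\mu^n,\lambda^n)$, so that no shape strictly dominates an earlier one. (Weakly decreasing lexicographic order of shapes will do.) Let $M_n$ be the span of all $(S\,|_{\tau_p}T)$ with $p\ge n$, so that $M_{q+1}=0$. Then:*

1. *$M_1=R_\nu$, and every $M_n$ is $G$-stable.*
2. *For each $n$ there is a $G$-isomorphism $\nabla(\omega_n)\to M_n/M_{n+1}$ given by*
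$$(S\,|\,S_{\mu^n})\otimes(T\,|\,S_{\lambda^n})\longmapsto (S\,|_{\tau_n}T)+M_{n+1}.$$
3. *The $(S\,|_{\tau_n}T)$ with $1\le n\le q$ and $S,T$ semistandard form a basis of $R_\nu$.*

This contains [DT, Theorem 1], which asserts these conclusions for some enumeration.

## 2. Previous work and what is new

In characteristic zero, Tange [T] found a basis of $R_\nu^U$ using Donin's work on skew representations of symmetric groups. In arbitrary characteristic, the only proof of the filtration theorem that I know is that of [DT]; see also Dent's thesis [D]. It applies three filtration theorems in succession and tracks the twisted bideterminants through them:

* the bideterminant filtration of a matrix coordinate ring, which comes from the straightening law [DEP];
* the filtration of a Schur module of a direct sum [ABW, Theorem II.4.11];
* Kouwenhoven's explicit Littlewood–Richardson filtration of skew Schur modules [K, Theorem 1.5], which builds on work of Clausen.

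The last step needs Kouwenhoven's proof as well as his statement. The basis of $R^U_\nu$ is then deduced using the general theory of good filtrations.

**The new contribution is a proof that needs none of these results.** We first obtain the basis of $R_\nu^U$ from three elementary lemmas. The filtration then follows from a weight argument and a dimension count. The proof also shows that every enumeration compatible with dominance works.

Apart from weight space decompositions, we assume only two textbook facts about finite-dimensional rational $G$-modules.

* **(F1)** A nonzero module has a nonzero $U$-fixed vector.
* **(F2)** Over $\mathbb C$, every module is a direct sum of irreducibles. An irreducible has exactly one $U$-fixed line and is determined by the weight of that line.

Several of the ideas have precedents. Leading monomials of highest weight vectors were used over $\mathbb C$ for tensor products by Howe, Tan and Willenbring [HTW] and by Howe and Lee [HL]. Heuberger and Kalashnikov [HK] use leading monomials and linked semistandard tableaux for semi-invariants of Kronecker quivers, which correspond to rectangular shapes here.

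The conclusion of Lemma 1 is familiar from standard monomial theory (see [MS, Chapter 14]). Lemma 3 is a form of the correspondence between tableaux and pictures [JP, Z, T]. We prove both directly. Section 5 is in the spirit of the lifting of highest weight vectors to maps from tilting modules in [AST, §3], where the existence of a good filtration is a hypothesis.

## 3. Leading monomials

Call a matrix $(d_{in})$ of nonnegative integers *semistandard* if writing $d_{in}$ copies of $n$ in row $i$, in weakly increasing order, produces a semistandard tableau of partition shape. Equivalently,
$$\sum_{n\le p}d_{i+1,n}\le\sum_{n<p}d_{in}\qquad\text{for all } i,p. \tag{2}$$

**Lemma 1.** *Take a matrix of distinct variables, totally ordered so that they decrease along rows and down columns. Order monomials lexicographically. Let $f\ne0$ be a polynomial that is homogeneous in each row and is unchanged when any row is subtracted from the next. Then the exponent matrix of the leading monomial of $f$ is semistandard.*

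*Proof.* Let $y=(y_n)$ and $z=(z_n)$ be rows $i$ and $i+1$, and let $y^\gamma z^\delta$ be their part of the leading monomial. The substitution $z\mapsto z-y$ preserves the joint degree in each pair $y_n,z_n$ and the degree in every other variable. So we may keep only the terms of $f$ that agree with the leading term in all these degrees, and then cancel the other variables.

Now $f=f(y,z)=f(y,z-y)$, and every monomial $y^{\gamma'}z^{\delta'}$ of $f$ satisfies
$$\gamma'+\delta'=\gamma+\delta,\qquad |\gamma'|=|\gamma|,\qquad \gamma'\le\gamma\ \text{ lexicographically}.$$
Write $\mathbf 1=(1,\dots,1)$. Since $f$ is homogeneous of degree $|\delta|$ in its second argument, the polynomial
$$f(\mathbf 1+y,\mathbf 1+z)=f(\mathbf 1+y,z-y)$$
has no term of total degree less than $|\delta|$.

Fix $p$, and consider the coefficient on the left of
$$\xi=\prod_{n<p}y_n^{\gamma_n}\prod_{n>p}z_n^{\delta_n}.$$
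A monomial $y^{\gamma'}z^{\delta'}$ of $f$ contributes only if it is divisible by $\xi$. In that case $\gamma'_n\ge\gamma_n$ for $n<p$, so lexicographic maximality gives $\gamma'_n=\gamma_n$ for $n<p$ and $\gamma'_p\le\gamma_p$. For $n>p$ we have $\delta'_n\ge\delta_n$, so again $\gamma'_n\le\gamma_n$. Since $|\gamma'|=|\gamma|$, this forces $\gamma'=\gamma$.

The coefficient of $\xi$ is therefore the leading coefficient of $f$, which is nonzero. Hence $\deg\xi\ge|\delta|$, and this is (2). ∎

Order the monomials of $R$ lexicographically, with $x_{lij}>x_{l'i'j'}$ when $(l,i,j)<(l',i',j')$. The variables then decrease along the rows and down the columns of both block matrices
$$(X_1\ \cdots\ X_m)\qquad\text{and}\qquad(X_1^{\mathsf T}\ \cdots\ X_m^{\mathsf T}). \tag{3}$$
Call an exponent array $c=(c_{lij})$ *doubly semistandard* if it is semistandard in both arrangements (3). By Lemma 1, the leading monomial of any $U$-fixed weight vector has a doubly semistandard exponent array.

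For a triple $\tau$ and a box $a\in\mu$, put
$$i(a)=\operatorname{row}a,\qquad j(a)=\operatorname{row}\alpha a,\qquad w(a)=(Q(a),i(a),j(a)).$$
Define
$$u_\tau=(S_\mu\,|_\tau\,S_\lambda),\qquad x^\tau=\prod_{a\in\mu}x_{w(a)}.$$

**Lemma 2.** *The leading monomial of $u_\tau$ is $x^\tau$, and its coefficient is $1$.*

*Proof.* Consider boxes with a fixed value of $Q$. A step down a column of $\mu$ raises $i$ by $1$, and raises $j$ by at least $1$, by (T1). A step down a column of $\lambda$ raises $j$ by $1$, and raises $i$ by at least $1$, by (T2). Thus:

$(*)$ For a fixed value of $Q$, the difference $j-i$ weakly increases down the columns of $\mu$ and weakly decreases down the columns of $\lambda$.

The coset of $(\pi,\sigma)$ contributes $\pm\prod_a x_{w'(a)}$ to $u_\tau$, where
$$w'(a)=(Q(a),i(\pi a),j(\sigma a)).$$
The identity coset contributes $x^\tau$. Suppose that another coset contributes a monomial $\ge x^\tau$. Choose its representative so that
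$$D=\{a:\pi a\ne a\ \text{ or }\ \sigma a\ne a\}$$
is as small as possible. The set $D$ is nonempty and stable under $\pi$ and $\sigma$. Cancelling the factors outside $D$ gives $\prod_{a\in D}x_{w'(a)}\ge\prod_{a\in D}x_{w(a)}$.

Let $v=(l,i_0,j_0)$ be the least value of $w'$ on $D$, and put
$$E'=\{a\in D:w'(a)=v\},\qquad E=\{a\in D:w(a)=v\}.$$
By the definition of the monomial order, $w\ge v$ on $D$ and $|E'|\ge|E|$.

Take $a\in E'$, so that $Q(a)=l$, $i(\pi a)=i_0$ and $j(\sigma a)=j_0$.

* Since $w(a)\ge v$, we have $i(a)\ge i_0$. So $\pi a$ is weakly above $a$ in its column, and $Q(\pi a)\le l$. Now $w(\pi a)\ge v$ gives $Q(\pi a)=l$ and $j(\pi a)\ge j_0$.
* By (T1), $j(a)\ge j(\pi a)\ge j_0$. So $\alpha\sigma a$ is weakly above $\alpha a$ in its column, and $Q(\sigma a)\le l$. Now $w(\sigma a)\ge v$ gives $Q(\sigma a)=l$ and $i(\sigma a)\ge i_0$.

Combining these with $(*)$, we get
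$$j_0-i_0\ \le\ j(\pi a)-i_0\ \le\ j(a)-i(a)\ \le\ j_0-i(\sigma a)\ \le\ j_0-i_0.$$
Equality holds throughout, so $\pi a$ and $\sigma a$ lie in $E$. Since $|E'|\ge|E|$, it follows that $\pi E'=E=\sigma E'$.

By (T2), every $a\in E'$ satisfies
$$\operatorname{col}\pi a=\operatorname{col}a\le\operatorname{col}\sigma a.$$
The two ends have the same sum over $E'$, so these are all equalities. Thus $\pi a$ and $\sigma a$ lie in the same column. They also both lie in row $i_0$, so they coincide.

Fix $a\in E'$ and put $b=\pi a=\sigma a\in D$. Then $b\ne a$, because $a\in D$, and the transposition $h=(a\ b)$ lies in $H$. Both $\pi h$ and $\sigma h$ fix $b$ and every box outside $D$. This contradicts the minimality of $D$. ∎

**Lemma 3.** *The monomial $x^\tau$ determines the equivalence class of $\tau$ and depends only on that class. Every monomial $x^c\in R_\nu$ with $c$ doubly semistandard equals $x^\tau$ for some triple $\tau$.*

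*Proof.* By definition, $x^\tau$ depends only on the class. Conversely, it determines the content of each row of $P$ and of the filling in (T1). These rows are weakly increasing, so it determines the class.

Now let $c$ be doubly semistandard. Its two arrangements give two semistandard tableaux:

* $A$, of some shape $\mu$, with $c_{lij}$ entries $(l,j)$ in row $i$;
* $B$, of some shape $\lambda$, with $c_{lij}$ entries $(l,i)$ in row $j$.

Let $Q$ and $P$ be their respective first components. For each $(l,j)$, list from left to right the boxes in row $j$ of $\lambda$ where $P=l$. List from right to left the boxes of $\mu$ where $A=(l,j)$; these lie in distinct columns. Both lists have length $\sum_i c_{lij}$. Matching them in order defines a bijection $\beta:\lambda\to\mu$ with $Q\beta=P$.

The second component of $B$ weakly increases along the first list, and the row number weakly increases along the second. In both cases the value $i$ occurs $c_{lij}$ times. Hence $B=(P,\operatorname{row}\circ\,\beta)$. It follows that $\alpha=\beta^{-1}$ satisfies (T1) and the row inequality in (T2), and that $\prod_a x_{w(a)}=x^c$.

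It suffices to check the column inequality in (T2) for adjacent boxes $(j,p)$ and $(j+1,p)$ on which $P$ has the same value $l$. Suppose that $b=\beta(j+1,p)$ is strictly to the right of $a=\beta(j,p)$, with $p$ minimal. Since $b$ is also in a strictly lower row than $a$, the box $a'$ directly above $b$ satisfies
$$(l,j)=A(a)\le A(a')<A(b)=(l,j+1).$$
So $A(a')=(l,j)$. As $a'$ is to the right of $a$, we have $a'=\beta(j,p')$ with $p'<p$. Monotonicity of $P$ gives $P(j+1,p')=l$. Therefore $\beta(j+1,p')$ is strictly to the right of $b$, and hence of $a'$. This contradicts the minimality of $p$. ∎

## 4. Highest weight vectors

Let $e_S\in\bigotimes_K\bigwedge^{|K|}k^r$ be the tensor product, over the columns $K$ of $\mu$, of the wedge products $\bigwedge_{a\in K}e_{S(a)}$ of standard basis vectors, taken from top to bottom. Define $e_T$ in the same way. For $\omega=(\mu,\lambda)$, the vectors $e_S\otimes e_T$ span the $G$-module
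$$\Lambda(\omega)=\bigotimes_{K\text{ column of }\mu}{\textstyle\bigwedge^{|K|}}k^r\ \otimes\bigotimes_{K\text{ column of }\lambda}{\textstyle\bigwedge^{|K|}}k^s.$$
A column $K$ with distinct entries has at most $\min(i,|K|)$ entries $\le i$. Hence all weights of $\Lambda(\omega)$ are dominated by $\omega$, and its $\omega$-weight space is spanned by the $U$-fixed vector $e_\omega=e_{S_\mu}\otimes e_{S_\lambda}$.

For a triple $\tau$ of shape $\omega$, there are $G$-homomorphisms
$$\begin{aligned}
\Psi&:\Lambda(\omega)\twoheadrightarrow\nabla(\omega), & e_S\otimes e_T&\mapsto (S\,|\,S_\mu)\otimes(T\,|\,S_\lambda),\\
\Phi_\tau&:\Lambda(\omega)\to R_\nu, & e_S\otimes e_T&\mapsto (S\,|_\tau\,T).
\end{aligned}$$
Indeed, fix $d$ column indices in a generic matrix with $r$ rows. The map sending $e_{i_1}\wedge\dots\wedge e_{i_d}$ to the minor on rows $i_1,\dots,i_d$ is well defined and $\mathrm{GL}_r$-equivariant, because determinants are multilinear and alternating. This gives $\Psi$.

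For $\Phi_\tau$, in (1) let $\pi$ run over all of $C$, and let $\sigma$ run over representatives of $C'/H$. Then
$$(S\,|_\tau\,T)=\sum_{\sigma}\operatorname{sgn}(\sigma)\prod_{K\text{ column of }\mu}\det\big(x_{Q(b),\,S(a),\,T(\alpha\sigma b)}\big)_{a,b\in K}.$$
These are minors of the first matrix in (3), with column indices independent of $S$. So for fixed $T$ the expression is a $\mathrm{GL}_r$-equivariant linear function of $e_S$. Exchanging the roles of $C$ and $C'$, and using the second matrix in (3), gives the corresponding statement for $e_T$.

**Proposition 4** ([DT, Corollary 1]). *The vectors $u_{\tau_1},\dots,u_{\tau_q}$ have weights $\omega_1,\dots,\omega_q$ and form a basis of $R_\nu^U$.*

*Proof.* The vector $u_\tau=\Phi_\tau(e_\omega)$ is $U$-fixed and has weight $\omega$. By Lemmas 2 and 3, the $u_{\tau_n}$ have distinct leading monomials, so they are independent.

The space $R^U_\nu$ is spanned by weight vectors. By Lemmas 1–3, each nonzero one has the same leading monomial as some $u_{\tau_n}$, and hence the same weight. Subtract a multiple of $u_{\tau_n}$ and use induction on the leading monomial. ∎

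We also need two classical properties of Schur modules. They too follow from Lemma 1.

**Lemma 5.** *The $(S\,|\,S_\mu)$ with $S$ semistandard form a basis of $\nabla_r(\mu)$. The space $\nabla(\omega)^U$ is a line of weight $\omega$.*

*Proof.* Order the variables $y_{ij}$ as in the case $m=1$. An element of $\nabla_r(\mu)$ is homogeneous of degree $\mu_j$ in column $j$ of $Y$, and is a polynomial in minors on initial columns. So Lemma 1 applies to $Y^{\mathsf T}$. It shows that the leading monomial of a nonzero element is $\prod_a y_{S(a),\operatorname{row}a}$ for some semistandard $S$. These monomials are distinct, and they are the leading monomials of the corresponding $(S\,|\,S_\mu)$. This proves the first claim.

For a $U_r$-fixed weight vector, Lemma 1 applies to $Y$ as well. A semistandard matrix is upper triangular, so the leading exponent matrix is now diagonal. The vector therefore has weight $\mu$, and is a multiple of the $U_r$-fixed vector $(S_\mu\,|\,S_\mu)$. Finally, $\nabla(\omega)^U=\nabla_r(\mu)^{U_r}\otimes\nabla_s(\lambda)^{U_s}$. ∎

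## 5. Proof of the theorem

The space $M_n=\sum_{p\ge n}\operatorname{im}\Phi_{\tau_p}$ is $G$-stable.

**Each section maps onto the required module.** Let $p>n$. By the choice of enumeration, $\omega_n$ is a weight of $\Lambda(\omega_p)$ only if $\omega_p=\omega_n$. So the $\omega_n$-weight space of $M_{n+1}$ is spanned by vectors $u_{\tau_p}$ with $p>n$. Proposition 4 then gives $u_{\tau_n}\notin M_{n+1}$.

Consequently the submodule $N=\Phi_{\tau_n}^{-1}(M_{n+1})$ of $\Lambda(\omega_n)$ does not contain $e_{\omega_n}$. Thus $\omega_n$ is not a weight of $N$, nor of $\Psi(N)$. By Lemma 5, $\Psi(N)$ has no nonzero $U$-fixed vector, so $\Psi(N)=0$ by (F1). Hence $\Psi$ induces a surjective $G$-homomorphism
$$\theta_n:\ M_n/M_{n+1}\cong\Lambda(\omega_n)/N\ \twoheadrightarrow\ \nabla(\omega_n),$$
which sends $(S\,|_{\tau_n}T)+M_{n+1}$ to $(S\,|\,S_{\mu^n})\otimes(T\,|\,S_{\lambda^n})$.

**The dimensions agree.** We now have
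$$\dim R_\nu\ \ge\ \dim M_1\ =\ \sum_{n=1}^q\dim M_n/M_{n+1}\ \ge\ \sum_{n=1}^q\dim\nabla(\omega_n). \tag{4}$$
Neither end of (4) depends on $k$. The left end counts monomials, and by Lemma 5 the right end counts pairs of semistandard tableaux.

Over $\mathbb C$, Lemma 5 and (F2) show that $\nabla(\omega)$ is the irreducible module of highest weight $\omega$. Proposition 4 and (F2) then give $R_\nu\cong\bigoplus_n\nabla(\omega_n)$. So the two ends of (4) are equal over $\mathbb C$, and therefore over every $k$.

It follows that $M_1=R_\nu$ and that every $\theta_n$ is an isomorphism. This proves parts 1 and 2, the map in part 2 being $\theta_n^{-1}$. Lifting the semistandard basis of each $\nabla(\omega_n)$ gives part 3. ∎

## References

[ABW] K. Akin, D. A. Buchsbaum and J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982), 207–278.

[AST] H. H. Andersen, C. Stroppel and D. Tubbenhauer, *Cellular structures using $\mathbf U_q$-tilting modules*, Pacific J. Math. 292 (2018), 21–59; arXiv:1503.00224.

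[D] A. Dent, *Highest weight vectors for classical reductive groups*, PhD thesis, University of Leeds, 2018.

[DEP] C. De Concini, D. Eisenbud and C. Procesi, *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980), 129–165.

[DT] A. Dent and R. Tange, *Bases for spaces of highest weight vectors in arbitrary characteristic*, Algebr. Represent. Theory 22 (2019), 1133–1147; arXiv:1610.06948.

[HK] L. Heuberger and E. Kalashnikov, *Quiver semi-invariants and SAGBI bases*, arXiv:2312.17224.

[HL] R. Howe and S. T. Lee, *Why should the Littlewood–Richardson rule be true?*, Bull. Amer. Math. Soc. 49 (2012), 187–236.

[HTW] R. Howe, E.-C. Tan and J. F. Willenbring, *A basis for the $GL_n$ tensor product algebra*, Adv. Math. 196 (2005), 531–564; arXiv:math/0407468.

[JP] G. D. James and M. H. Peel, *Specht series for skew representations of symmetric groups*, J. Algebra 56 (1979), 343–364.

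[K] F. M. Kouwenhoven, *Schur and Weyl functors*, Adv. Math. 90 (1991), 77–113.

[MS] E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Graduate Texts in Mathematics 227, Springer, 2005.

[T] R. Tange, *Highest weight vectors and transmutation*, arXiv:1502.04867.

[Z] A. V. Zelevinsky, *A generalization of the Littlewood–Richardson rule and the Robinson–Schensted–Knuth correspondence*, J. Algebra 69 (1981), 82–94.
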